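\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
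\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Algebraic $K$-Theory of Topological Modular Forms\\ at the Prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the topological cyclic homology of $\tmf$ at the prime 2, with coefficients in a finite complex $A$ whose cohomology is $\cA(2)$ with trivial $Q_3$-action. Starting from $\THH(\tmf,\F)$, we show that the syntomic cohomology of $\tmf$ with these coefficients is a free $\F[v_3]$-module of rank $40+2e$, where $e\in\{0,1,2\}$ is read off from the action of $Sq^8$. Then we determine every differential in the motivic spectral sequence. The associated graded of $\pi_*(A\otimes\TC(\tmf))$ is a free $\F[v_3^4]$-module of rank $152+8e$, on generators in explicit degrees. Finally, we find the order of $\pi_n(A\otimes K(\tmf_2^\wedge))$ for every $n$, and of $\pi_n(A\otimes K(\tmf))$ for every $n\geq 22$.
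\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Computing the topological Hochschild homology of a ring spectrum is the first step towards computing its algebraic $K$-theory by trace methods \cite{BHM,DGM,NS}. For the connective ring $\tmf$ of topological modular forms at the prime 2, this step has been well studied. Angeltveit--Rognes \cite{AnR} computed the homology of $\THH(\tmf)$. Hyslop \cite{Hys} used cyclic invariance and Whitehead filtrations to compute $\THH(\tmf,\F)$ and $\THH(\tmf,\Z_{(2)})$, which also appear in unpublished work of Bruner--Rognes. In this paper, we go on from $\THH(\tmf,\F)$ to $\TC(\tmf)$ and $K(\tmf)$.

The model for such computations is that of Ausoni--Rognes \cite{AuR} for the Adams summand at $p\geq5$. It was extended to $\BP\langle2\rangle$ at $p\geq 7$ in \cite{AKACHR}. Hahn--Raksit--Wilson \cite{HRW} introduced the motivic filtration on $\TC$ of a ring spectrum. Its associated graded, syntomic cohomology, has since been computed for $\BP\langle n\rangle$ \cite{AK} and for Morava $K$-theory \cite{AKHW}. All of these rings are complex oriented. The closest earlier work is that of Angelini-Knoll--Ausoni--Rognes \cite{AKAR} on $\ko$. With coefficients in $A(1)$, they find syntomic cohomology of rank 14 over $\F[v_2]$, one family of differentials, and an $E_\infty$-page of rank 52 over $\F[v_2^4]$. To our knowledge, no such computation has been made for $\tmf$ at the prime 2.

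By a \textit{form of $A(2)$} we mean a finite 2-local spectrum $A$ such that $H^*A$ is free over $\cA(2)$ on one generator $g$ in degree 0, and the Milnor primitive $Q_3$ acts on $H^*A$ as zero. Forms exist by work of Bhattacharya--Egger \cite{BE}. They are the natural coefficients for our problem, because $A\otimes\THH(\tmf)\simeq\THH(\tmf,\F)$. Set
$$\epsilon=\begin{cases}0&\text{if } Sq^8g\in Q_0H^*A+Q_1H^*A+Q_2H^*A,\\ 1&\text{otherwise,}\end{cases}$$
and let $\epsilon'$ be the same invariant of the dual form $A'=\Sigma^{23}DA$. The motivic filtration gives a spectral sequence with signature
\begin{equation}\label{motss}
E_2^{s,w}\implies \pi_{2w-s}(A\otimes\TC(\tmf)),\qquad d_{2r+1}:E^{s,w}_{2r+1}\to E^{s+2r+1,w+r}_{2r+1},
\end{equation}
whose $E_2$-page is the syntomic cohomology of $\tmf$ with coefficients in $A$. We call $2w-s$ the stem. The class $v_3$ has stem 14 and $s=0$.

\begin{theorem}\label{thA}
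Let $A$ be a form of $A(2)$. The $E_2$-page of \eqref{motss} is a free $\F[v_3]$-module of rank $40+2\epsilon+2\epsilon'$. Its generators lie in the following stems, where a bracket gives the number of generators in that stem.
$$\begin{array}{c|l}
s&\text{stems}\\ \hline
0&0\\
1&-1,\ 1,\ 3,\ 5,\ 7,\ 9\,[2],\ 11,\ 13\,[2],\ 15\,[\epsilon]\\
2&8,\ 10,\ 12\,[2],\ 14\,[2+\epsilon],\ 16\,[2],\ 18\,[2],\ 20\,[2],\ 22\,[2+\epsilon'],\ 24\,[2],\ 26,\ 28\\
3&21\,[\epsilon'],\ 23\,[2],\ 25,\ 27\,[2],\ 29,\ 31,\ 33,\ 35,\ 37\\
4&36
\end{array}$$
\end{theorem}

The Poincar\'e polynomial of these generators, graded by stem, is
\begin{align*}
S(z)={}&(1+z^9)(1+z^{13})\Big((1+z^{-1})(1+z^{15})+z+z^3+\dots+z^{13}\Big)\\
&-(1-\epsilon)(z^{14}+z^{15})-(1-\epsilon')(z^{21}+z^{22}).
\end{align*}
The main theorem of the paper is

\begin{theorem}\label{thB}
The $E_2$-page of \eqref{motss} has an $\F[v_3]$-basis containing classes $\iota$, $\Xi_5$, $\chi$, $\omega$ in stems $0$, $9$, $27$, $36$ such that, for all $m\geq 0$,
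$$d_3(v_3^m\iota)=\binom m2v_3^{m-2}\chi,\qquad d_3(v_3^m\Xi_5)=\binom m2v_3^{m-2}\omega,$$
and the $v_3$-power multiples of all other basis elements are permanent cycles. There are no further differentials. The $E_\infty$-page is a free $\F[v_3^4]$-module of rank $152+8\epsilon+8\epsilon'$, and
$$\sum_n\log_2\big|\pi_n(A\otimes\TC(\tmf))\big|\,z^n=\frac{S(z)}{1-z^{14}}-\frac{(1+z^{14})(z^{27}+z^{28}+z^{36}+z^{37})}{1-z^{56}}.$$
\end{theorem}

\begin{theorem}\label{thC}
The cyclotomic trace fits into an exact sequence
$$0\to\mathcal K\to\pi_*(A\otimes K(\tmf_2^\wedge))\to\pi_*(A\otimes\TC(\tmf))\to\mathcal Q\to0.$$
Here $\mathcal Q$ is an $\F$-vector space with Poincar\'e polynomial $z^{-1}+z+z^3+z^5+z^9$, and $\mathcal K$ is an $\F$-vector space with Poincar\'e polynomial
$$z^{-2}(1+z^2)(1+z^3)(1+z^4)(1+z^6)(1+z^7)-(z^{-2}+1+z^2+z^4+z^8).$$
For uncompleted $\tmf$, the trace $\pi_n(A\otimes K(\tmf))\to\pi_n(A\otimes\TC(\tmf))$ is an isomorphism for $n\geq22$.
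\end{theorem}

We do not resolve the additive extension problems in \eqref{motss}. All computations below are made by hand.

Section 2 sets up cochain complexes for the motivic filtration. In section 3, we find cocycles for the generators $\lambda_i$ of $\THH_*(\tmf,\F)$, and we control the Frobenius using the two tools of \cite{Hys}, cyclic invariance and the Whitehead filtration. Section 4 expresses the first Tate differentials through Steenrod operations and locates the classes $\varphi(\lambda_i)$ in the Tate filtration. This is where $\epsilon$ enters. The result determines syntomic cohomology for $s\leq1$, and in section 5 a residue pairing and an Euler characteristic give the rest. In section 6, we prove one Adams--Novikov differential in $A$ and deduce all the motivic differentials from it. Section 7 passes to $K$-theory.

\medskip
\noindent\textbf{Notation/Conventions}
\begin{itemize}
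\item Spectra are 2-local, except for $\tmf$ in the expression $K(\tmf)$. We suppress the 2-completions in the definition of $\TC$, which have no effect after tensoring with $A$ or reducing mod 2.
\item Homology has $\F$-coefficients. We write $\cA$ for the Steenrod algebra, $\xi_i$ for Milnor's generators of its dual, and $\zeta_i$ for their conjugates.
\item A class of internal degree $2w$ has \textit{weight} $w$. We write $H^{s,w}$ for cohomology in degree $s$ and weight $w$.
\item We put $I=(2,v_1,v_2)\subset\BP_*$.
\item We write $\cP=\cA/(Q_0,Q_1,\ldots)$, with dual $H_*\BP=\F[t_1,t_2,\ldots]$, $t_i=\zeta_i^2$. Graded by weight, $\cP$ is a copy of $\cA$. Its Milnor basis is written $P(r_1,r_2,\ldots)$, and we put $P^i=P(i)$, $q_0=P^1$, $q_1=P(0,1)$, $q_2=P(0,0,1)$.
\item The subalgebra $\cP(1)\subset\cP$ generated by $P^1$ and $P^2$ has dual $\cO=\F[t_1,t_2]/(t_1^4,t_2^2)$. Right comodules are regarded as left modules, on which the operations lower weight.
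\end{itemize}

\section{The Motivic Filtration and its Spectral Sequences}

Write $R=\tmf$ and $R_1=\tmf_1(3)$. By \cite{LN,Mat}, there is an $\mathbb E_\infty$-map $R\to R_1$, we have $\pi_*R_1=\Z_{(2)}[v_1,v_2]$, and
$$H_*R=\F[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\ldots]\subset H_*R_1=\F[\zeta_1^2,\zeta_2^2,\zeta_3^2,\zeta_4,\ldots].$$
It follows that $\pi_*(\F\otimes_RR_1)=\cO$ and $\pi_*(\F\otimes_R\F)=\cA(2)_*$. By \cite[Theorem 6.2]{AnR} (see also \cite[Example 3.4]{Hys}),
\begin{equation}\label{thh}
\THH_*(R,\F)=\Lambda\otimes\F[\mu],\qquad\Lambda=\Lambda(\lambda_1,\lambda_2,\lambda_3),
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3,\mu$ are the images of $\sigma\zeta_1^8,\sigma\zeta_2^4,\sigma\zeta_3^2,\sigma\zeta_4$, in degrees $9,13,15,16$. The same formula holds for $R_1$, with exterior generators $\sigma\zeta_1^2,\sigma\zeta_2^2,\sigma\zeta_3^2$ \cite[Theorem 5.12]{AnR}.

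We use the connective $\mathbb E_\infty$-ring $\MW$ of \cite[\S3.2]{HRW}. It is even and of finite type, and its homology is polynomial on generators of even degree. It admits an $\mathbb E_\infty$-map to every even $\mathbb E_\infty$-ring, and $\THH(\MW)\to\MW$ refines to a map of cyclotomic $\mathbb E_\infty$-rings. Fix an $\mathbb E_\infty$-map $\MW\to R_1$ and a homotopy ring map $\BP\to\MW$. Put
$$B=\THH(R_1/\MW),\qquad B^n=B^{\otimes_{\THH(R)}(n+1)}.$$
The fiber of $\THH(R)\to B$ is 1-connective, so the fibers of $\THH(R)\to\Tot_nB^\bullet$ have connectivity tending to infinity. Thus $\THH(R)\simeq\Tot B^\bullet$. This remains true after tensoring with a connective spectrum or $R$-module, and after taking homotopy fixed points or Tate constructions.

\begin{lemma}\label{even}
Each $B^n$ is a free $R_1$-module on generators of even degree, and $\mu$ is a non-zero-divisor in $\pi_*B^n/I=\pi_*(\F\otimes_{R_1}B^n)$.
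\end{lemma}
\begin{proof}
A connective $R_1$-module $Y$ of finite type with $\F\otimes_{R_1}Y$ even has only even cells, and so is free. It therefore suffices to study $\F\otimes_{R_1}B^n$.

For $n=0$, this is $\THH(R_1,\F)\otimes_{\THH(\MW,\F)}\F$. The ring $\THH_*(\MW,\F)$ is exterior on the suspensions of the generators of $H_*\MW$. As $\sigma$ is a derivation, these map into the span of $\sigma\zeta_1^2,\sigma\zeta_2^2,\sigma\zeta_3^2$. They map onto it because $\zeta_i^2\in H_*\BP$. The K\"unneth $E^2$-page is thus the tensor product of $\F[\mu]$ with a divided power algebra on even classes, which proves the case $n=0$.

Now put $E=\THH(R,\F)$ and $E'=\F\otimes_RB$. By the previous case, $\pi_*E'=\cO\otimes\pi_*B/I$. This is even, so the $\lambda_i$ act as zero. Filtering by the degree in $\cO$ shows that it is free over $\F[\mu]$. We have
$$\F\otimes_{R_1}B^n=(\F\otimes_{R_1}B)\otimes_EE'\otimes_E\dots\otimes_EE'.$$
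The K\"unneth $E^2$-page for this is a free $\F[\mu]$-module tensored with $\Tor^\Lambda(\F,\F)^{\otimes n}$. It is even, and the lemma follows.
\end{proof}

In the same way, $\F\otimes_{\THH(R)}B=\F\otimes_EE'$ is even, so $\THH(R)\to B$ is evenly free. The motivic filtration of \cite{HRW} on $A\otimes\TC(R)$ is therefore
\begin{equation}\label{fil}
\fib\Big(\varphi-\can:\Tot\tau_{\geq2*}\big(A\otimes(B^\bullet)^{hS^1}\big)\to\Tot\tau_{\geq2*}\big(A\otimes(B^\bullet)^{tS^1}\big)\Big).
\end{equation}
It is complete, and it is exhaustive because $\Tot$ preserves coconnectivity. Its spectral sequence is \eqref{motss}.

The orientation of $\MW$ gives a map of cosimplicial rings
$$\pi_*(\BP^{\otimes\bullet+1})^{hS^1}\to\pi_*(B^\bullet)^{hS^1},$$
and in particular a class $t$ of weight $-1$. The ring $\pi_*(B^n)^{hS^1}/I$ is $t$-complete and $t$-torsion free, and its quotient by $t$ is $\pi_*B^n/I$. The next lemma follows the treatment of the Adams summand in \cite[\S6]{HRW}.

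\begin{lemma}\label{tmu}
In $\pi_*(B^n)^{hS^1}/I$ we have $v_3=t\mu$, for a lift of $\mu$ which we again call $\mu$. In $\pi_*(B^n)^{tS^1}/I$, the class $\varphi(\mu)$ is a unit and $[2](t)$ is a unit multiple of $v_3$. Hence
$$\pi_*(B^n)^{tC_2}/I=\pi_*(B^n)^{tS^1}/(I,v_3).$$
\end{lemma}
\begin{proof}
We may take $n=0$. Choose $v\in\BP_{14}$ congruent to $v_3$ mod $I$ and mapping to zero in $\pi_*R_1$. It comes from a generator of $\pi_{15}(R_1/\BP)$, the lowest homotopy group of the cofiber, and this generator has Hurewicz image $\zeta_4$. So the double suspension $\sigma^2v\in\pi_{16}B$ has Hurewicz image $\sigma\zeta_4$, and it reduces to $\mu$ mod $I$. By \cite[Lemma A.4.1]{HW}, $v\equiv t\,\sigma^2v$ mod $t^2$. This proves the first claim.

The class $\varphi(t)$ vanishes in $\pi_*B^{tC_2}=\pi_*B^{tS^1}/[2](t)$, so $\varphi(t)=[2](t)y$ for some $y$. Since $v_3$ mod $I$ does not depend on the orientation,
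$$t\mu=v_3=\varphi(v_3)=[2](t)\cdot y\varphi(\mu).$$
We have $[2](t)\equiv v_3t^8=t^9\mu$ mod $(I,t^{16})$. The class $y\varphi(\mu)$ has weight 8, so it lies in $t^{-8}\pi_0B^{hS^1}$. The displayed equation forces its leading coefficient to be 1, so it is a unit.
\end{proof}

\begin{definition}
A \textit{coefficient module} is a finite graded comodule $V$ over the Hopf algebra $\F[t_1,t_2,t_3]$. It is \textit{free} if it is free as a $\cP(1)$-module. For degree reasons, $\F[t_1,t_2,t_3]\to\BP_*\BP/I$ respects coproducts, so $V\otimes\BP_*/I$ is a $\BP_*\BP$-comodule. Its coaction makes $V\otimes\pi_*Y/I$ functorial in even rings $Y$, independently of orientations. We obtain cochain complexes
\begin{gather*}
\cH(V)=V\otimes\pi_*B^\bullet/I,\\
\cN(V)=V\otimes\pi_*(B^\bullet)^{hS^1}/(I,v_3),\qquad\cC(V)=V\otimes\pi_*(B^\bullet)^{tS^1}/(I,v_3),\\
\cS(V)=\fib\big(\varphi-\can:V\otimes\pi_*(B^\bullet)^{hS^1}/I\to V\otimes\pi_*(B^\bullet)^{tS^1}/I\big),\\
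\oS(V)=\cS(V)/v_3=\fib\big(\varphi-\can:\cN(V)\to\cC(V)\big).
\end{gather*}
\end{definition}

These complexes are exact in $V$, and they carry cup products such as $\cC(V)\otimes\cC(V')\to\cC(V\otimes V')$. Let $F^j\cC$ be the $t$-adic filtration. Since $t,\mu$ is a regular sequence with product $v_3$,
\begin{equation}\label{pieces}
\cN/t=\cH,\quad\cN/\mu=F^0\cC,\quad t\cN\cong F^1\cC,\quad\mu\cN\cong\mu\cH,\quad\gr^j\cC=t^j\cdot\cH/\mu.
\end{equation}
The map $\can$ kills $\mu\cN$. The map $\varphi$ kills $t\cN$, and the induced map $\cH\to\cC$ comes from $\varphi:B^\bullet\to(B^\bullet)^{tC_2}$.

We end the section with the facts we need about $A$. Let $M\subset H_*A$ be the common kernel of $Q_0,Q_1,Q_2$, and let $\iota\in M$ be the bottom class. Then $M$ is a free coefficient module of rank one, in weights $0,\ldots,6$. Its dual is $H^*A/(Q_0,Q_1,Q_2)H^*A$. Define $M'$ and $\iota'$ from $A'$ in the same way.

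\begin{lemma}\label{forms}
Forms of $A(2)$ exist. For any form $A$:
\begin{enumerate}
\item $A\otimes R\simeq\F$ as an $R$-module.
\item $\BP_*A=M\otimes\BP_*/I$, so the $E_2$-page of \eqref{motss} is $H^{*,*}\cS(M)$.
\item $A'$ is a form, and $M'$ is the dual of $M$ with weights raised by 6.
\item $\Ext_{\BP_*\BP}(\BP_*A)$ is additively a subquotient of $\F[v_3,v_4,\ldots]\otimes\F[h_{ij}\mid i+j\geq3]$, where $h_{ij}$ has $s=1$ and weight $2^j(2^i-1)=4,6,7,8,12,\ldots$.
\item $\Ext_{\cA}(H^*A,\F)$ is additively a subquotient of $\F[h_{ij}\mid i+j\geq4]$, where $h_{ij}$ has $s=1$ and internal degree $2^j(2^i-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Bhattacharya--Egger \cite{BE} construct a finite spectrum $Z$ with $H^*Z=\cA(2)/\!/E(Q_2)$ and a map $\Sigma^6Z\to Z$ whose cofiber $A$ realizes the extension
$$0\to\Sigma^7H^*Z\to\cA(2)\to H^*Z\to0.$$
As $Q_2$ is central in $\cA(2)$, it acts on $H^*A$ as the projection followed by the inclusion. It is therefore $\cA$-linear, and $Q_3=[Sq^8,Q_2]$ acts as zero.

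Statement (1) holds because $H^*(A\otimes R)=\cA$. For (2), all $Q_i$ with $i\geq3$ act as zero on $H^*A$. So the Adams $E_2$-page for $\BP_*A$ is $M\otimes\F[v_3,v_4,\ldots]$, with $v_0,v_1,v_2$ acting as zero, and it collapses. A hidden extension by $2$, $v_1$ or $v_2$ on $M$ would have degree at most 18 and filtration at least 2. There are no such classes.

For (3), $M'$ is $Q_0Q_1Q_2H^*A$ up to a shift. The adjoint action of an operation of positive degree carries $Q_0Q_1Q_2$ into the ideal $(Q_3,Q_4,\ldots)$ of the normal subalgebra $E(Q_0,Q_1,\ldots)\subset\cA$. Hence $Q_0Q_1Q_2$ is $\cA$-linear on $H^*A$, and it identifies the dual of $M$ with $M'$.

For (4), filter by powers of $(v_3,v_4,\ldots)$ to reduce to Ext over $\cP$. Then apply the Davis--Mahowald spectral sequences \cite[Chapter 2]{BR} for $\cP(1)\subset\cP(2)\subset\cdots$, each of which adjoins the $h_{ij}$ with one value of $i+j$. The same argument, started at $\cA(2)$, gives (5).
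\end{proof}

\section{Topological Hochschild Homology and the Frobenius}

The map $\BP_*\BP\to\pi_*B^1/I$ factors through $\pi_*(R_1\otimes_RR_1)/I=\cO$. So $\cH(V)$ depends only on the $\cP(1)$-module $V$, and is defined for every finite $\cP(1)$-module. In particular, $\cH(\cO)=\pi_*(\F\otimes_RB^\bullet)$.

\begin{lemma}\label{HO}
As a ring, $H^*\cH(\cO)=\Lambda\otimes\F[\mu]$, with $\mu\in H^{0,8}$ and with $\lambda_1,\lambda_2,\lambda_3\in H^1$ of weights $5,7,8$.
\end{lemma}
\begin{proof}
The cosimplicial ring $\F\otimes_RB^\bullet$ is the \v Cech nerve of the map $E\to E'$ from the proof of Lemma \ref{even}. Filter it using the Whitehead filtrations of $E$ and $E'$. The resulting K\"unneth spectral sequences collapse by evenness. The associated graded of $\cH(\cO)$ is thus the tensor product of the Amitsur complex of the faithfully flat map $\F[\mu]\to\pi_*E'$ with the cobar construction on $\Tor^\Lambda(\F,\F)$. Its cohomology is $\Lambda\otimes\F[\mu]$, in the stated bidegrees.

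There is a spectral sequence from this to $H^*\cH(\cO)$, and a multiplicative one from $H^*\cH(\cO)$ to $\pi_*E$. By \eqref{thh} and a dimension count, both collapse. The monomials in \eqref{thh} have distinct degrees, so the ring structure follows.
\end{proof}

We will need explicit cocycles for the $\lambda_i$. Let $U$ be the coefficient module with basis $a,b,c$ in weights $4,6,7$, and with
$$P^1c=b,\qquad P^2b=a,\qquad q_1c=a.$$
Let $\alpha\in U^*\otimes\F[t_1,t_2,t_3]$ be the linear map $a\mapsto t_1^4$, $b\mapsto t_2^2$, $c\mapsto t_3$. The coproduct formula $\Delta t_n=\sum t_i\otimes t_{n-i}^{2^i}$ shows that $\alpha$ is a 1-cocycle in the cobar complex of $U^*$. The elements $t_1^4,t_2^2,t_3$ vanish in $\cO$, so their images in $\pi_*(B^1)^{hS^1}/I$ are divisible by $t$. This gives a cocycle $\alpha/t\in\cH^1(U^*)$. Contracting $U$ against $U^*$, we get a natural multiplicative map
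$$\Phi:(V\otimes U^{\otimes s})^{\cP(1)}\to H^s\cH(V),\qquad\Phi(e)=e\cup(\alpha/t)^{\cup s}.$$

Suppose that $V$ is free of rank one, with bottom class $\iota$ in weight 0. For any $\cP(1)$-module $Y$, taking the coefficient of $\iota$ gives an isomorphism
$$(V\otimes Y)^{\cP(1)}=\Hom_{\cP(1)}(V^*,Y)\cong Y.$$
We write $e_y$ for the invariant element that corresponds to $y\in Y$.

\begin{proposition}\label{HV}
For free $V$, the map $\Phi$ induces a natural multiplicative isomorphism
$$(V\otimes\Lambda^sU)^{\cP(1)}\otimes\F[\mu]\cong H^s\cH(V),$$
raising weight by $s$. For $V=\cO$, it sends $e_a,e_b,e_c$ to $\lambda_1,\lambda_2,\lambda_3$.
\end{proposition}
\begin{proof}
We may take $V=\cO$. Then $\Phi$ is a ring map from the tensor algebra on $U$ to $\Lambda\otimes\F[\mu]$, so only the last claim needs proof. We treat $e_c=1\otimes c+t_1\otimes b+t_2\otimes a$. The other two cases are the same.

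Since $R$ has only even cells through dimension 14, the class $\zeta_3^2$ lifts to $z\in\BP_{14}R$. Since $R_1/\BP$ is 15-connective, the image of $z$ in $\BP_*R_1$ lifts to some $\tilde z\in\BP_*\BP$, and $\tilde z\equiv t_3$ mod $(I,v_3)$. The operator $\sigma$ is the boundary map of the cofiber sequence
$$\Sigma^{-2}Y\to F(S^3_+,Y)^{hS^1}\to Y.$$
For $Y=\BP\otimes B^n$, this sequence is short exact on homotopy groups. So $\sigma z\in\BP_*\THH(R)$ is detected in $H^1(\BP_*B^\bullet)$ by the connecting homomorphism applied to $z$, which is $(d^0\tilde z-d^1\tilde z)/t$. Modulo $I$, this is
$$(1\otimes t_3+t_1\otimes t_2^2+t_2\otimes t_1^4)/t,$$
and its image in $\cH^1(\cO)$ is $\Phi(e_c)$. On the other hand, $\sigma z$ maps to $\lambda_3$.
\end{proof}

In particular, $H^*\cH(M)=\Lambda\otimes\F[\mu]$. Our other input is the following form of the Segal conjecture.

\begin{lemma}\label{segal}
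The map $A\otimes\varphi:A\otimes\THH(R)\to A\otimes\THH(R)^{tC_2}$ is an isomorphism on homotopy groups in large degrees.
\end{lemma}
\begin{proof}
For a ring spectrum $T$ and a $T$-bimodule $Y$, there is a Frobenius
$$\varphi_Y:\THH(T,Y)\to\THH(T,Y\otimes_TY)^{tC_2},$$
obtained by realizing the Tate diagonals of the terms of the cyclic bar construction \cite{KMN}. Both sides are exact in $Y$. For $T=R$ and $Y=A\otimes R\simeq\F$, exactness identifies $\varphi_Y$ with $A\otimes\varphi$.

Put $Q=\F\otimes_R\F$. The cyclic invariance equivalence $\THH(R,\F)\simeq\THH(\F,Q)$ comes from realizing the bisimplicial spectrum $X_{m,n}=\F\otimes\F^{\otimes m}\otimes\F\otimes R^{\otimes n}$ in the two possible orders \cite[Proposition 6.2]{BM}. The doubled cyclic bar construction has terms $X_{m,n}\otimes X_{m,n}$. In the same way, it realizes to both $\THH(R,\F\otimes_R\F)$ and $\THH(\F,Q\otimes_{\F}Q)$, compatibly with the $C_2$-actions. Realizing the Tate diagonals $X_{m,n}\to(X_{m,n}\otimes X_{m,n})^{tC_2}$ therefore identifies our map with $\varphi_Q$ for the ring $T=\F$.

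The Whitehead filtration of $Q$ is finite, and its quotients are finite sums of shifts of the bimodule $\F$. So it suffices to treat $\varphi:\THH(\F)\to\THH(\F)^{tC_2}$. This map is a connective cover \cite[\S IV.4]{NS}.
\end{proof}

\section{The Tate Spectral Sequence}

We now study the $t$-adic filtration of $\cC(V)$. For free $V$, Proposition \ref{HV} and \eqref{pieces} show that only finitely many of the complexes $\gr^j\cC(V)$ have cohomology in any given weight, and that it lies in degrees $s\leq3$. The filtration is complete and, in each weight, bounded below. So the associated spectral sequence converges strongly.

In this section, $M$ may be any free coefficient module of rank one with bottom class $\iota$ in weight 0. The spectral sequence then has signature
$$H^*\gr\cC(M)=\Lambda\otimes\F[t^{\pm1}]\implies H^*\cC(M).$$
Say that a cochain of weight $w$ has \textit{level} $\geq\ell$ if it lies in $F^{\ell-w}$. Thus $t$ has level 0, and $\lambda_1,\lambda_2,\lambda_3$ have levels $5,7,8$. In every weight, $H^0\gr$ lies in level 0, $H^1\gr$ in levels $5,7,8$, and $H^2\gr$ in levels $12,13,15$.

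Let $W=\F[t^{\pm1}]$, with the usual action
$$P^it^j=\binom jit^{j+i},\qquad P(0,2)t^j=\binom j2t^{j+6},\qquad q_it^j=jt^{j+2^{i+1}-1}.$$
For $x\in W\otimes U^{\otimes s}$, define a cochain
$$[x]=e_x\cup\alpha^{\cup s}\in\cC^s(M).$$
If $x$ is a monomial, Proposition \ref{HV} says that the leading term of $[x]$ in $H^s\gr$ is obtained by substituting $t\lambda_1,t\lambda_2,t\lambda_3$ for $a,b,c$. Accordingly, we give $a,b,c$ the levels $5,7,8$.

Let $g$ be the generator of $M^*$. Define $\epsilon,\kappa\in\F$ by requiring that the operations
$$\theta_4=P^4+\epsilon\,q_0q_1,\qquad\theta_6=P(0,2)+\kappa\,P^2q_0q_1$$
annihilate $g$. When $M$ comes from $A$, this is the $\epsilon$ of the introduction. Put
$$Dx=a\otimes\theta_4x+b\otimes\theta_6x+c\otimes q_2x\in W\otimes U^{\otimes(s+1)}.$$

\begin{lemma}\label{diff}
For $x\in W\otimes U^{\otimes s}$, we have $d[x]\equiv[Dx]$ modulo level $5s+10$. For $x=t^2c$, this holds modulo level 16.
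\end{lemma}
\begin{proof}
We have $d[x]=de_x\cup\alpha^{\cup s}$. The cochain $de_x$ is a convergent sum of terms $vt^j\otimes\gamma$, with $v\in M\otimes U^{\otimes s}$ and with $\gamma\in\BP_*\BP/(I,v_3)$ a monomial of positive weight. Since $v$ has weight at least $4s$, such a term contributes to $d[x]$ in level at least $5s$ plus the level of $\gamma$.

If $\gamma$ has weight at least 15, then it has level at least 15. In lower weights, the coaction is dual to the $\cP$-action. As $e_x$ is $\cP(1)$-invariant, only monomials in $t_1^4,t_2^2,t_3$ occur there. These generators have levels at least $5,7,8$. So every nonlinear monomial has level at least 10, and all but $t_1^8$ have level at least 12.

The linear terms are given by the element
$$a\otimes P^4e_x+b\otimes P(0,2)e_x+c\otimes q_2e_x.$$
It is $\cP(1)$-invariant, because the three operations span a copy of the $\cP(1)$-module $U^*$ inside $\cP/\!/\cP(1)$. It remains to find its $\iota$-coefficient. View $e_x$ as the $\cP(1)$-linear map on $M^*$ with $e_x(g)=x$. For each of the three operations $\theta$, the reduced coproduct lies in $\cP(1)\otimes\cP(1)$. The Cartan formula thus gives $(\theta e_x)(g)=\theta x+e_x(\theta g)$. This is $\theta_4x$, $\theta_6x$ or $q_2x$, respectively.

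For $x=t^2c$, which has weight 5, an error term of level 15 would have $v=\iota\otimes a$, $\gamma=t_1^8$ and $j=7$. But only even powers of $t$ occur in $e_x$ and in its coaction.
\end{proof}

\begin{example}\label{first}
Since $q_0q_1$ acts as zero on $W$,
$$Dt^j=\binom j4t^{j+4}a+\binom j2t^{j+6}b+j\,t^{j+7}c.$$
So $t^j$ supports a differential unless $8\mid j$. For later use, we record
\begin{gather*}
Dt^{-5}=tb+t^2c,\qquad Dt^{-6}=b,\qquad Dt^{-7}=c,\qquad Dt^{-8}=0,\\
Dt^{-9}=t^{-5}a+t^{-3}b+t^{-2}c.
\end{gather*}
\end{example}

\begin{proposition}\label{grsegal}
For free $V$, the Frobenius induces an isomorphism $H^*\cH(V)[\mu^{-1}]\cong H^*\cC(V)$.
\end{proposition}
\begin{proof}
Orient $(B^n)^{tC_2}$, and make it an $R$-algebra, through $\varphi$. Then the map $\cH(V)\to\cC(V)$ depends only on the $\cP(1)$-module $V$. So it is a sum of shifts of the ring map
$$\pi_*(\F\otimes_RB^\bullet)\to\pi_*(\F\otimes_R(B^\bullet)^{tC_2}),$$
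whose target is isomorphic to $\cC(M)$. Since $\F\otimes_R-\simeq A\otimes-$, the cohomology of the target is the $E_2$-page of a multiplicative spectral sequence converging to $\pi_*(\F\otimes_R\THH(R)^{tC_2})$. It lies in degrees $0\leq s\leq3$, so only a $d_3$ from $s=0$ is possible. By Example \ref{first} and Lemma \ref{tmu}, the line $s=0$ is spanned by the powers of the invertible permanent cycle $\varphi(\mu)$. The spectral sequence therefore collapses.

Now $\varphi(\mu)$ is a unit in the abutment, so Lemma \ref{segal} identifies the abutment with $\Lambda\otimes\F[\mu^{\pm1}]$. The class $\varphi(\lambda_1\lambda_2\lambda_3)$ is nonzero, and so has filtration exactly 3. Hence $\varphi$ raises the filtration of no monomial, and it induces the claimed isomorphism on $E_2$-pages.
\end{proof}

To compute $\varphi-\can$, we must find the classes $\varphi(\lambda_i)$ in the $t$-adic filtration. Fix a weight $5\leq w\leq8$. By Lemma \ref{diff}, the cochains $[x]$ for $x\in W\otimes U$ are cocycles modulo level 10. They span $H^1$ of the quotient of $\cC(M)$ by level 9, subject to the single relation $[Dt^{-w}]=0$. The subcomplex of level $\geq9$ has $H^1=0$. So a class $z\in H^{1,w}\cC(M)$ has a representative congruent to some $[x]$ modulo level 9, and $x$ determines $z$. We call $x$ a \textit{symbol} of $z$. It is unique up to adding $Dt^{-w}$. By Example \ref{first}, its $a$-coefficient is well defined.

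\begin{lemma}\label{notsymbol}
Let $\bar Dx$ be the image of $Dx$ in $W\otimes\Sym^2U$. If the term of lowest level in $\bar Dx$ is a multiple of $ab$ or of $ac$, then $x$ is not a symbol of any class. Neither is $t^2c$.
\end{lemma}
\begin{proof}
We first find a cochain $u\equiv[x]$ modulo level 9 such that $du$ has a nonzero leading term in $H^2\gr$, say in level $\ell$. If the lowest term is a multiple of $ab$, take $u=[x]$ and $\ell=12$. For $x=t^2c$ we have $Dx=t^8\,b\otimes c$, so we take $u=[x]$ and $\ell=15$.

If the lowest term is a multiple of $ac$, then the part of $Dx$ below level 13 is $y+\tau y$, where $\tau$ is the flip and $y$ is either $0$ or $t^ja\otimes b$. Let $\alpha\cdot\alpha\in\cC^1(U^*\otimes U^*)$ be the pointwise product. Its coboundary is $(1+\tau)(\alpha\cup\alpha)$. The cochain $e_y\cup(\alpha\cdot\alpha)$ has level at least 12, and its coboundary is $[y+\tau y]+de_y\cup(\alpha\cdot\alpha)$. The last term has level at least 15, by the estimate in the proof of Lemma \ref{diff}. So we may take $u=[x]+e_y\cup(\alpha\cdot\alpha)$ and $\ell=13$.

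Suppose that a cocycle $z$ were congruent to $u$ modulo level 9. Since $H^1\gr$ vanishes in levels $\geq9$, we could change $u-z$ by coboundaries until it had level at least $\ell$. The leading term of $du=d(u-z)$ would then vanish in $H^2\gr$, a contradiction.
\end{proof}

\begin{theorem}\label{philambda}
The class $\varphi(\lambda_1)$ has symbol $t^{-1}a$ or $t^{-1}a+t^2c$. The class $\varphi(\lambda_2)$ has symbol $t^{-1}b$. The class $\varphi(\lambda_3)$ has symbol $t^{-1}c+(1+\epsilon)t^{-4}a$.
\end{theorem}
\begin{proof}
Modulo $Dt^{-5}$, the weight 5 part of $W\otimes U$ has basis $t^{-1}a,t^2c$. The class $\varphi(\lambda_1)$ is nonzero by Proposition \ref{grsegal}, and $t^2c$ is not a symbol. This proves the first claim.

For the others, we use naturality in $M$. Let $\theta$ be $q_1$ or $P^2$. We claim that there is a rank one module $\tilde M$ such that the $\cP(1)$-linear map $\tilde M^*\to M^*$, $\tilde g\mapsto\theta g$, is $\cP$-linear. For weight reasons, it only has to commute with $P^4$ on $\tilde g$. For $\theta=q_1$ this is automatic. For $\theta=P^2$ it holds for one of the two values of $\epsilon(\tilde M)$, because $q_0q_1P^2g$ is the top class. Both values occur among the four $\cA$-module structures on $\cA(1)$ \cite{DM}.

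The dual map $f:M\to\tilde M$ sends $e_x$ to $e_{\theta x}$. It commutes with $\varphi$, and it lowers weights and levels by $|\theta|\leq3$. So if $x$ is a symbol of $z$, then $\theta x$ has the same $a$-coefficient as the symbols of $f(z)$. For $\theta=P^2$ we have $f(\lambda_2)=\lambda_1$ and $f(\lambda_3)=0$. For $\theta=q_1$ we have $f(\lambda_3)=\lambda_1$.

Since $Dt^{-7}=c$, the class $\varphi(\lambda_2)$ has a symbol $x=\beta_1t^{-3}a+\beta_2t^{-1}b$. Here $P^2x=\beta_2(t^{-1}a+tb)$, so $\beta_2=1$. If also $\beta_1=1$, then
$$\theta_4x=ta+(ta+t^3b)=t^3b,\qquad\theta_6x=t^5b.$$
The lowest term of $\bar Dx$ would be $t^3ab$, contrary to Lemma \ref{notsymbol}. So $\beta_1=0$.

Finally, let $x=\beta_1t^{-4}a+\beta_2t^{-2}b+\beta_3t^{-1}c$ be the symbol of $\varphi(\lambda_3)$. We compute
$$q_1x=\beta_3(t^{-1}a+t^2c),\qquad P^2x=\beta_2(t^{-2}a+b)+\beta_3(b+tc).$$
Thus $\beta_3=1$ and $\beta_2=0$. It follows that
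$$\theta_4x=(\beta_1+\epsilon)a+(1+\epsilon)t^2b+t^3c,\qquad q_2x=t^6c.$$
In $\bar Dx$, the coefficient of $a^2$ is $\beta_1+\epsilon$ and that of $t^3ac$ is 1. Lemma \ref{notsymbol} forces $\beta_1=1+\epsilon$.
\end{proof}

\section{The Syntomic Cohomology of $\tmf$}

From now on, $M$ and $M'$ come from $A$ and $A'$. We write cochains in $\oS(V)$ as pairs $(x,z)\in\cN^s\oplus\cC^{s-1}$, with
$$d(x,z)=(dx,\ \can\,x+\varphi x+dz),\qquad(x,z)\cup(x',z')=(x\cup x',\ \can\,x\cup z'+z\cup\varphi x').$$
Let $\cJ_t$ and $\cJ_\mu$ be the subcomplexes defined by $x\in t\cN$ and by $x\in\mu\cN$. By \eqref{pieces}, their quotients are $\cH$ and $F^0\cC$, and $(x,z)\mapsto z$ is a quasi-isomorphism $\cJ_t\to(\cC/F^1)[-1]$. This gives an exact sequence
\begin{equation}\label{les}
\cdots\to H^{s-1}(\cC/F^1)\xrightarrow{\partial}H^s\oS\to H^s\cH\xrightarrow{\psi}H^s(\cC/F^1)\to\cdots,
\end{equation}
where $\psi$ is the sum of $\varphi$ and the map $\cH\to\gr^0\cC\subset\cC/F^1$. For free $V$ in nonnegative weights, it shows that $H^{s,w}\oS(V)$ is finite, and zero if $s>4$ or $w<0$.

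The results of \S4 determine $H^s\oS(M)$ for $s\leq1$. To reach the other degrees we use a pairing. Dualities of this kind were predicted by Rognes \cite{RogICM}, and the construction below is modeled on Tate duality for prismatic $F$-gauges \cite{Bha}. Put $L=M\otimes M'$, and let $\Omega=(\iota\otimes\iota')\lambda_1\lambda_2\lambda_3$ be the generator of $H^{3,20}\cH(L)=\F$.

\begin{lemma}\label{residue}
There is an isomorphism $\res:H^{3,20}(\cC(L)/F^1)\cong\F$. It takes the value 1 both on $\varphi(\Omega)$ and on the image of $\Omega$ in $\gr^0\cC(L)$. Consequently, $\partial$ identifies $H^{4,20}\oS(L)$ with $\F$.
\end{lemma}
\begin{proof}
For free $V$, the group $H^{3,20}\gr^j\cC(V)$ is the weight $j$ part of $V^{\cP(1)}$. So the image of $\Omega$ spans $H^{3,20}(\cC(L)/F^1)$. It suffices to show that $\varphi(\Omega)$ is nonzero there, for then $\psi(\Omega)=0$ and \eqref{les} gives the last claim.

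By Lemma \ref{forms}, evaluation is a $\cP$-linear surjection from $L$ to a copy of $\F$ in weight 6. Let $K$ be its kernel. A shift $L_1$ of $L\otimes K$ is free and surjects onto $K$. On free modules, the top class of $\cP(1)$ gives a natural isomorphism from coinvariants to invariants, lowering weight by 6. Coinvariants are right exact, so the cokernel of $L_1^{\cP(1)}\to L^{\cP(1)}$ is a single $\F$ in weight 0.

This has two consequences. First, $H^{3,20}F^1\cC(L_1)\to H^{3,20}F^1\cC(L)$ is onto, since this holds on each graded piece and $H^4$ vanishes. Second, by Propositions \ref{HV} and \ref{grsegal}, the class $\varphi(\Omega)$ is not in the image of $H^3\cC(L_1)$. So $\varphi(\Omega)$ does not come from $H^3F^1\cC(L)$, as required.
\end{proof}

\begin{proposition}\label{duality}
The cup product
$$\langle-,-\rangle:H^{s,w}\oS(M)\otimes H^{4-s,20-w}\oS(M')\to H^{4,20}\oS(L)=\F$$
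is a perfect pairing.
\end{proposition}
\begin{proof}
The product of $\cJ_\mu(M)$ and $\cJ_t(M')$ is zero at the level of cochains. The pairing therefore maps the short exact sequence
$$0\to\cJ_\mu(M)\to\oS(M)\to F^0\cC(M)\to0$$
to the dual of
$$0\to\cJ_t(M')\to\oS(M')\to\cH(M')\to0.$$
By the five lemma, it suffices to check the two induced pairings.

The first pairs $F^0\cC(M)$ with $\cC(M')/F^1$ by $\res(x\cup z)$. On the cohomology of $\gr^j$ and $\gr^{-j}$, it takes the coefficient of $\lambda_1\lambda_2\lambda_3$ in the product of $\Lambda$, by Proposition \ref{HV} and Lemma \ref{residue}. So it is perfect.

The second pairs $H^{s+1}\cJ_\mu(M)$ with $H^{3-s}\cH(M')$. By Proposition \ref{grsegal}, the former group has a basis of classes $(0,\varphi(\mu^{-k}x))$, with $k\geq0$ and $x\in\Lambda$ a monomial. Such a class pairs with $\mu^ly$ to give $\res\varphi(\mu^{l-k}x\cup y)$. The weight of $x\cup y$ lies between 15 and 24, so total weight 20 forces $k=l$. The value is then the coefficient of $\lambda_1\lambda_2\lambda_3$ in $xy$, by Lemma \ref{residue}. So this pairing is also perfect.
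\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
We first compute $H^*\oS(M)$ from \eqref{les}.

For $0\leq w\leq7$, Lemma \ref{diff} and Example \ref{first} show that $[t^{-w}]$ is a cocycle modulo $F^1$. For $w\geq8$, the group $H^{0,w}(\cC/F^1)$ vanishes unless $8\mid w$, in which case it is generated by $\psi(\mu^{w/8})\neq0$. Also $\psi(\iota)=0$. So $H^0\oS(M)=\F\{\iota\}$, and the image of $\partial$ in $H^1\oS(M)$ has basis
$$\Xi_w=\partial[t^{-w}],\qquad0\leq w\leq7.$$

For $k>0$, we have $\psi(\mu^k\lambda_i)=\varphi(\mu^k\lambda_i)$. This is nonzero, by Proposition \ref{grsegal} and because $H^{1,w}F^1\cC=0$ for $w\geq8$. For $k=0$, Theorem \ref{philambda} gives
$$\psi(\lambda_1)=\psi(\lambda_2)=0,\qquad\psi(\lambda_3)=(1+\epsilon)[t^{-4}a],$$
and $[t^{-4}a]\neq0$ because $Dt^{-8}=0$. The classes $\mu^k\lambda_i$ have distinct weights, so this determines the kernel of $\psi$ on $H^1$.

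Let $h^s(u)=\sum_w\dim H^{s,w}\oS(M)\,u^w$. We have just found $h^0$ and $h^1$. Applying the same computation to $M'$ and using Proposition \ref{duality} gives $h^3$ and $h^4$:
\begin{align*}
h^0&=1,&h^1&=(1+u+\dots+u^7)+u^5+u^7+\epsilon u^8,\\
h^4&=u^{20},&h^3&=(u^{13}+\dots+u^{20})+u^{15}+u^{13}+\epsilon'u^{12}.
\end{align*}
By \eqref{les} and \eqref{pieces}, the Euler characteristic is
\begin{align*}
\sum_s(-1)^sh^s&=(1-u^5)(1-u^7)(1-u^8)\Big(\frac1{1-u^8}-\frac1{1-u}\Big)\\
&=-(1-u^5)(1-u^7)(u+\dots+u^7).
\end{align*}
Therefore
$$h^2=(u^6+\dots+u^{12})+(u^8+\dots+u^{14})+u^5+u^7+\epsilon u^8+\epsilon'u^{12}+u^{13}+u^{15}.$$
Converting weights to stems gives the table in the theorem.

It remains to see that $H^*\cS(M)$ is free over $\F[v_3]$. Since $t$ divides $v_3$, the complex $\cS(M)$ is $v_3$-complete in each weight. So its cohomology vanishes in negative weights. As $H^{s+1}\cS(M)/v_3$ injects into $H^{s+1}\oS(M)$, the group $H^{s+1}\cS(M)$ vanishes below weight $0,5,12,20$ for $s=0,1,2,3$, respectively. A class of weight $w$ in this group that is killed by $v_3$ comes from $H^{s,w+7}\oS(M)$. But $H^s\oS(M)$ vanishes above weight $0,8,15,20$, respectively. So there is no $v_3$-torsion, and the theorem follows.
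\end{proof}

We will need one product. The element $e_c\in M\otimes U$ is invariant under all of $\cP$ for weight reasons. So
$$\chi=e_c\cup\alpha\cup t_1^4\cup t_1^4$$
is a cocycle of degree 3 and weight 15 in the cobar complex of $\BP_*A$. We also write $\chi$ for its image in $H^{3,15}\cS(M)$.

\begin{lemma}\label{chi}
Let $\Xi_5'=\partial[t^{-5}]\in H^{1,5}\oS(M')$. Then $\langle\chi,\Xi_5'\rangle=1$.
\end{lemma}
\begin{proof}
By the formula for the cup product,
$$\langle\chi,\Xi_5'\rangle=\res\big(([c]\cup t_1^4)\cup(t_1^4\cup[t^{-5}])\big).$$
The first factor is the cocycle $[c\otimes a]\in F^2\cC(M)$, with leading term $t^2\lambda_1\lambda_3$. By commutativity of the cup product, the second factor equals $[t^{-5}]\cup t_1^4=[t^{-5}a]$ in $H^{1,9}(\cC(M')/F^1)$. By Lemma \ref{diff} and the formula for $Dt^{-9}$, this class is also represented by $[t^{-3}b+t^{-2}c]$, which has leading term $t^{-2}\lambda_2$. The product is therefore the image of $\Omega$ in $\gr^0$, which has residue 1.
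\end{proof}

\section{The Topological Cyclic Homology of $\tmf$}

The $E_2$-page of \eqref{motss} lies in degrees $0\leq s\leq4$. So the spectral sequence converges strongly, and only $d_3$ can be nonzero. For an even $\mathbb E_\infty$-ring $Y$, flat descent gives a natural equivalence
$$\tau_{\geq2*}(A\otimes Y)\simeq\Tot\tau_{\geq2*}(A\otimes Y\otimes\MU^{\otimes\bullet+1}).$$
Thus the Adams--Novikov spectral sequence of $A$ maps to \eqref{motss}. We begin with a differential there.

\begin{proposition}\label{anss}
In the Adams--Novikov spectral sequence of any form $A$, we have $d_3(v_3^2\iota)=\chi$.
\end{proposition}
\begin{proof}
By Lemma \ref{forms}(4), the target of this $d_3$ has dimension at most one, since $h_{12}^2h_{30}$ is the only monomial of degree 3 and weight 15. By Lemma \ref{chi}, it is spanned by $\chi$. All longer differentials on $v_3^2\iota$ have zero target, because $\Ext^s$ vanishes below weight $4s$. So it suffices to show that $v_3^2\iota$ is not the Hurewicz image of a class $z\in\pi_{28}A$.

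Suppose that it is. By Lemma \ref{forms}(5), $z$ has Adams filtration at least 2. Its image in $\pi_*(A\otimes\BP\langle3\rangle)=M\otimes\F[v_3]$ has Adams filtration exactly 2. The map of Adams $E_2$-pages is restriction to $E(Q_0,\ldots,Q_3)\subset\cA(3)$. Hence $\Ext_{\cA(3)}^{2,30}(H^*A,\F)\neq0$. We will show that this group vanishes.

We use the Koszul resolution of Davis--Mahowald \cite[Chapter 2]{BR}. The $\cA(3)$-module coinduced from the trivial $\cA(2)$-module is the exterior algebra $X\subset\cA(3)_*$ on
$$x_8=\xi_1^8,\qquad x_{12}=\xi_2^4,\qquad x_{14}=\xi_3^2,\qquad x_{15}=\xi_4.$$
The complex $X\otimes\F[y_8,y_{12},y_{14},y_{15}]$ with $dx_i=y_i$ is a resolution of $\F$ by comodules, where
$$y_{15}\mapsto y_{15}\otimes1+y_{14}\otimes\xi_1+y_{12}\otimes\xi_2+y_8\otimes\xi_3.$$
As $H^*A$ is free over $\cA(2)$, applying $\Hom_{\cA(3)}(H^*A,-)$ gives a complex that computes Ext. Sending $f$ to the constant term of $f(g)$ identifies this complex with $\F[y_8,y_{12},y_{14},y_{15}]$. In bidegree $(2,30)$, it is spanned by $y_{15}^2$.

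Write the corresponding map as $f(g)=y_{15}^2+\sum x_iz_i+\cdots$, so that $df$ corresponds to $\sum y_iz_i$. Let $\theta_i$ be the Milnor basis element dual to $x_i$, corrected by an element of $\cA(2)$ so that $\theta_ig=0$. Among the monomials in the ideal $(x_8,x_{12},x_{14},x_{15})$ of $\cA(3)_*$, the operation $\theta_i$ pairs nontrivially only with $x_i$. The constant term of the equation $\theta_if(g)=0$ therefore reads $z_i=\theta_i(y_{15}^2)$. The coaction on $y_{15}^2$ is
$$y_{15}^2\otimes1+y_{14}^2\otimes\xi_1^2+y_{12}^2\otimes\xi_2^2+y_8^2\otimes\xi_3^2.$$
So $z_{14}=y_8^2$, and the other $z_i$ vanish. Thus $d(y_{15}^2)=y_8^2y_{14}\neq0$, as required.
\end{proof}

To propagate this differential we need a Leibniz rule, although $A$ is not a ring and $v_3^2$ is not a self-map. For each even ring $Y$ occurring in \eqref{fil}, form the filtered spectrum
$$\tau_{\geq2*}(A\otimes Y)\otimes_{\tau_{\geq2*}Y}\tau_{\geq2*}(A'\otimes Y).$$
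Its associated graded is the derived tensor product $\pi_*(A\otimes Y)\otimes^{\mathbb L}_{\pi_*Y}\pi_*(A'\otimes Y)$. Totalizing and taking the equalizer of $\varphi$ and $\can$ gives a filtered spectrum $G$. It receives a pairing from the filtered spectra \eqref{fil} for $A$ and $A'$, which we write as $x\otimes y$ on $E_2$-pages. The first differential $d_3$ of $G$ satisfies the Leibniz rule for this pairing. Projection to the underived tensor product gives a map $\pi_*\gr G\to H^*\cS(L)$, which sends $x\otimes y$ to $x\cup y$. We will not need any convergence statement for $G$.

\begin{lemma}\label{move}
Let $x=v_3^m\iota$ and $y\in H^*\cS(M')$. Then $v_3^2x\otimes y=x\otimes v_3^2y$ in $\pi_*\gr G$.
\end{lemma}
\begin{proof}
Work in the derived category of $\BP_*\BP$-comodules, and put $k=\BP_*/I$. Let
$$u=v_3\otimes1-1\otimes v_3,$$
a degree zero global section of the commutative algebra $k\otimes^{\mathbb L}k$. Since $2=0$ there, $u^2=v_3^2\otimes1-1\otimes v_3^2$. It suffices to show that the section $u^2\iota$ of $\BP_*A\otimes^{\mathbb L}k$ vanishes. Indeed, a nullhomotopy can be tensored over $k$ with $\BP_*A'$ and pulled back naturally to each $\pi_*Y$.

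The homotopy comodules of $k\otimes^{\mathbb L}k$ form the exterior algebra on $J=I/I^2$, a free $k$-module with basis in weights $0,1,3$. The class $u$ vanishes in $H^0(k)$, so it has a leading term $u_1\in H^1(J)$. Hence $u^2\iota$ has Postnikov filtration at least 2, and its component in filtration 2 is $u_1^2\iota\in H^2(\BP_*A\otimes_k\Lambda^2J)$. The only higher contribution is $H^{3,14}(\BP_*A\otimes_k\Lambda^3J)=H^{3,10}(\BP_*A)$, which vanishes by Lemma \ref{forms}(4). It remains to show that $u_1^2\iota=0$.

Consider the exact sequence $0\to\Lambda^2J\to J\otimes_kJ\to\Sym^2J\to0$. We claim that $\iota:\Lambda^2J\to\BP_*A\otimes_k\Lambda^2J$ extends to a comodule map on $J\otimes_kJ$. The obstruction lies in the weight 0 part of
$$H^1\big(\BP_*A\otimes_k\Hom_k(\Sym^2J,\Lambda^2J)\big).$$
This is built from subquotients of the groups $H^{1,i-j}(\BP_*A)$, with $i\in\{0,1,2,3,4,6\}$ and $j\in\{1,3,4\}$. Here $i-j\leq5$ and $i-j\neq4$, so these groups vanish by Lemma \ref{forms}(4). This proves the claim.

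The composite $J\otimes_kJ\to\Lambda^2J\to J\otimes_kJ$ is $1+\tau$. So $u_1^2\iota$ is the image of $(1+\tau)(u_1\cup u_1)$ under our extension. This is zero by commutativity of the cup product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The differential $d_3$ raises weight by 1, and $v_3$ has weight 7. By Theorem \ref{thA}, the only generators of $H^3\cS(M)$ with weight $\equiv1$ mod 7 lie in weight 15. The group $H^4\cS(M)$ is free on a class $\omega$ of weight 20, and the only generators of $H^1\cS(M)$ with weight $\equiv5$ mod 7 lie in weight 5. The same holds for $M'$, with a top class $\omega'$. In the bidegrees $(1,5)$, $(3,15)$ and $(4,20)$, reduction mod $v_3$ is an isomorphism. We may therefore write
$$d_3(v_3^m\iota)=v_3^{m-2}z_m,\qquad d_3(v_3^my)=f_m(y)\,v_3^{m-2}\omega'\quad\text{for }y\in H^{1,5}\cS(M'),$$
where $z_m\in H^{3,15}\cS(M)$ and $f_m(y)\in\F$, and both are zero for $m=0,1$. These, and their analogues with $A$ and $A'$ exchanged, are all the possible differentials.

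The module $L$ is filtered by copies of $M$ with weights raised by $0,\ldots,6$. So $H^4\cS(L)$ vanishes below weight 20, and $H^{4,20}\cS(L)=H^{4,20}\oS(L)=\F$. By Proposition \ref{duality}, its generator is $\gamma=\iota\cup\omega'$. The same filtration shows that $H^3\oS(L)$ vanishes above weight 26. Hence $H^4\cS(L)$ has no $v_3$-torsion, and $v_3^m\gamma\neq0$ for all $m$.

By Lemma \ref{move}, $\iota\otimes v_3^{m+2}y=v_3^2\iota\otimes v_3^my$. Apply $d_3$, use Proposition \ref{anss}, and project to $H^4\cS(L)$. This gives
$$f_{m+2}(y)\,v_3^m\gamma=\big(\langle\chi,y\rangle+f_m(y)\big)\,v_3^m\gamma.$$
By induction,
\begin{equation}\label{second}
f_m(y)=\binom m2\langle\chi,y\rangle.
\end{equation}

Next, write $m=2n+i$ with $i\in\{0,1\}$. By Lemma \ref{move}, $v_3^m\iota\otimes y=v_3^i\iota\otimes v_3^{2n}y$. Both $y$ and $v_3^i\iota$ are $d_3$-cycles, so the same procedure gives
$$\langle z_m,y\rangle=f_{2n}(y)=\binom m2\langle\chi,y\rangle$$
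for all $y$. By Proposition \ref{duality}, $z_m=\binom m2\chi$. This is the first family of differentials, and $\chi\neq0$ by Lemma \ref{chi}.

Now exchange $A$ and $A'$ in \eqref{second}, and let $\chi'$ be the class $\chi$ for $A'$. For $y\in H^{1,5}\cS(M)$, we obtain
$$d_3(v_3^my)=\binom m2\langle\chi',y\rangle\,v_3^{m-2}\omega.$$
By Lemma \ref{chi}, $\langle\chi',\Xi_5\rangle=1$, which gives the second family. We choose the other basis element of $H^{1,5}\cS(M)$ in the kernel of $\langle\chi',-\rangle$.

Thus $d_3$ is $\F[v_3^4]$-linear. Over this ring, the $E_2$-page is free of rank $160+8\epsilon+8\epsilon'$. The differential cancels eight basis elements in pairs. The sources lie in stems $28,42,37,51$ and the targets in stems $27,41,36,50$. This gives the stated rank and generating function.
\end{proof}

\begin{remark}
The first family is the height three analogue of the differentials on $v_2^m$, for $m\equiv2,3$ mod 4, found for $\ko$ in \cite{AKAR}. The second family has no counterpart there, since syntomic cohomology of $\ko$ with $A(1)$-coefficients vanishes for $s>3$.
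\end{remark}

\section{The Algebraic $K$-Theory of $\tmf$}

We recall what is known about the cyclotomic trace, with all spectra 2-completed. By \cite{DGM}, its cofiber for a connective ring spectrum depends only on $\pi_0$. For $\pi_0=\Z_2$, \cite{HM} then gives a cofiber sequence
\begin{equation}\label{hm}
K(\tmf_2^\wedge)\to\TC(\tmf)\to\Sigma^{-1}\Z_2,
\end{equation}
whose second map is the Postnikov truncation. For $\pi_0=\Z$, by \cite[\S3]{Rog02}, the fiber $F$ of $K(\tmf)\to\TC(\tmf)$ lies in a cofiber sequence $\Sigma^3\ko\to F\to\Sigma^{-2}\ku$. We also use the splitting $\TC(\mathbb S)\simeq\mathbb S\oplus\Sigma\CP^\infty_{-1}$ \cite{BHM,Rog02}.

\begin{proof}[Proof of Theorem \ref{thC}]
The groups $\pi_*(A\otimes\ko)$ and $\pi_*(A\otimes\ku)$ vanish above degrees 17 and 19. So $\pi_*(A\otimes F)$ vanishes above degree 20, which proves the last claim.

The group $\pi_*(A\otimes\Z_2)$ is the kernel of $Q_0$ on $H_*A$. It has Poincar\'e polynomial $(1+z^2)(1+z^3)(1+z^4)(1+z^6)(1+z^7)$. By \eqref{hm}, it suffices to show that the image $\mathcal Q$ of
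$$\pi_*(A\otimes\TC(\tmf))\to H_{*+1}A$$
is a subspace of $M$ with one basis element in each of the weights $0,1,2,3,5$.

Let $u\in H^{-1}\TC(\tmf)$ be the bottom class. A map $f:\Sigma^nDA\to\TC(\tmf)$ has image $f^*u\in H^*(DA)=H_{-*}A$. The cofiber of $\THH(\mathbb S)\to\THH(\tmf)$ is 8-connective, so that of $\TC(\mathbb S)\to\TC(\tmf)$ is 7-connective. Hence $H^*\TC(\tmf)$ injects into $H^*\TC(\mathbb S)$ in degrees at most 6. The relations
$$Q_0u=Q_1u=Q_2u=Sq^4Sq^2u=0$$
hold in $H^*\Sigma\CP_{-1}^\infty$, and therefore in $H^*\TC(\tmf)$. So $\mathcal Q$ lies in the kernel of $P^2P^1$ on $M$. As $M$ is free of rank one over $\cP(1)$, this kernel has one basis element in each of the weights $0,1,2,3,5$.

Conversely, $H_*(\Sigma^2\CP_{-1}^\infty)=W/t\F[t]$, with bottom class $t^0$. For $j\in\{0,1,2,3,5\}$, Example \ref{first} gives $Dt^{-j}\in t\F[t]\otimes U$. By the computation of the coaction in Lemma \ref{diff}, $e_{t^{-j}}$ is then a primitive of weight $j$ in $\BP_*(A\otimes\Sigma^2\CP_{-1}^\infty)$. It survives the Adams--Novikov spectral sequence, since by Lemma \ref{forms}(4) the group $\Ext^s$ vanishes below weight $4s$.

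We obtain a class in $\pi_{2j-1}(A\otimes\TC(\mathbb S))$ whose image in $\mathcal Q$ is the coefficient of $t^0$ in $e_{t^{-j}}$. This coefficient is nonzero exactly when some element of $\cP(1)$ carries $t^{-j}$ to $t^0$. For $j=0,1,2,3,5$, the elements $1$, $P^1$, $P^2$, $q_1$, $P^2q_1$ do so.
\end{proof}

\end{document}
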